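# Binary matter-wave compactons of arbitrary profile induced by shaped inter-species scattering length modulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component Bose-Einstein condensates in deep optical lattices of any dimension are studied under strong and rapid modulations of the inter-species scattering length, with the shape of the modulation left free. We prove that almost every pair of wavefunctions on a finite connected set of sites is an exact, linearly stable compacton of the averaged equations for a suitable waveform. Support, densities and phases can all be prescribed. The waveform has finitely many harmonics, and its relative deviation from a large-amplitude sinusoid can be made arbitrarily small. If the mean interaction energies of both species lie on the same side of their linear bands, the compacton is nonlinearly stable for all times in the averaged system, and for times exponentially long in the modulation frequency in the original one. Without this condition it can be made stable for a time equal to any prescribed inverse power of the perturbation size. The choice of waveform is essential, since a generic one supports no compactons at all. For harmonic modulations of a one-dimensional lattice we obtain nonlinearly stable compactons of every width.

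## 1. Introduction

Nonlinear dispersion can confine a wave strictly to a bounded region. Such waves, called compactons, were first found in equations of KdV type [1]. Abdullaev, Kevrekidis and Salerno showed that they also arise in the discrete nonlinear Schrödinger equation (DNLSE) under strong nonlinearity management (SNM), that is, under a large and fast periodic modulation of the nonlinearity [2]. This idea was extended to binary Bose-Einstein condensates (BEC) with modulated intra-species [3] or inter-species [4] interactions, to two-dimensional lattices [5], and to spin-orbit coupled mixtures [6]. These works construct compactons on a few sites (up to three in [4], up to five in [5]) and examine their stability numerically. Larger supports lead to algebraic systems whose solvability was left open.

The mechanism is a tunneling rate that depends on the density imbalance between adjacent wells [7, 8], an effect that has been observed in driven optical lattices [9]. For a harmonic modulation the rate is proportional to the Bessel function $J_0$. The edge densities of a compacton are then tied to the zeros of $J_0$, and the interior profile is dictated by the stationary equations. In [2, 4, 5] the shape of the modulation is regarded as immaterial for the existence of compactons. In other driven lattices, however, the waveform is a well known design tool. Asymmetric drives produce complex tunneling amplitudes [10], and polychromatic drives have been used to engineer effective Hamiltonians [11], individual links [12] and occupation-dependent hopping [13].

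The purpose of this paper is to solve the inverse problem for the inter-species model of [4]: given a profile, find a spatially uniform modulation for which it is a stable compacton. We show that this is possible for every finite connected support in any dimension, for all phases, and for all densities outside finitely many hyperplanes. The reason is that bonds with different density imbalances sample the tunneling function at different points, so that a single function of time can address them separately. We use the zeros of this function to close the edges, its slopes to balance the chemical potential, and its curvatures to stabilize the interior. We also show that an arbitrarily small distortion of any waveform can remove all compactons, and that the harmonic model of [4] has stable compactons of every width. All results are proved analytically.

In Sec. 2 we present the model and average it for a general waveform. In Sec. 3 we derive existence and stability conditions and construct the compactons. Section 4 treats quasi-compactons and the original (unaveraged) system. The last section discusses the implementation and the limits of the results.

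## 2. Model equations and averaging

We label the species by $j=1,2$ and write $j'=3-j$. In the tight-binding approximation the mixture obeys

$$
i\dot u^j_n=-\kappa_j\sum_{m\sim n}u^j_m-\left(\gamma_j|u^j_n|^2+\gamma_{12}(t)|u^{j'}_n|^2\right)u^j_n,\qquad n\in\mathbb Z^d, \tag{1}
$$

where $m\sim n$ denotes nearest neighbors, $\kappa_j>0$, and

$$
\gamma_{12}(t)=\gamma_0+\epsilon^{-1}g(\tau),\qquad \tau=t/\epsilon . \tag{2}
$$

The constants $\gamma_0,\gamma_1,\gamma_2$ are real. A *waveform* $g$ is a real, continuous, $2\pi$-periodic function with zero mean. The case studied in [4] is $d=1$, $g=\alpha\cos\tau$.

Following [14, 2, 4], we set

$$
u^j_n=U^j_n\,e^{i\Gamma(\tau)\rho^{j'}_n},\qquad \rho^j_n=|U^j_n|^2=|u^j_n|^2,\qquad \Gamma(\tau)=\int_0^\tau g(\tau')\,d\tau' . \tag{3}
$$

This map is the flow of the Hamiltonian $-\sum_n\rho^1_n\rho^2_n$ at time $\Gamma$. It is therefore canonical and removes the term of order $1/\epsilon$. It reduces to the identity after each period. With $\theta^j_{nm}=\rho^j_m-\rho^j_n$, Eq. (1) becomes $i\dot U^j_n=\partial\mathcal H/\partial U^{j*}_n$, where

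$$
\mathcal H(\tau)=-\sum_j2\kappa_j\sum_{\langle n,m\rangle}{\rm Re}\left[e^{i\Gamma(\tau)\theta^{j'}_{nm}}U^{j*}_nU^j_m\right]-\sum_n\left[\frac{\gamma_1}{2}(\rho^1_n)^2+\frac{\gamma_2}{2}(\rho^2_n)^2+\gamma_0\rho^1_n\rho^2_n\right] \tag{4}
$$

and each bond $\langle n,m\rangle$ is counted once. The averaged Hamiltonian $H=\langle\mathcal H\rangle$ is obtained by replacing the exponential with the *tunneling function*

$$
F(\theta)=\left\langle e^{i\theta\Gamma}\right\rangle=\frac1{2\pi}\int_0^{2\pi}e^{i\theta\Gamma(\tau)}d\tau . \tag{5}
$$

This function is entire, with $F(0)=1$ and $F(-\theta)=F(\theta)^*$ for real $\theta$. The averaged equations read

$$
i\dot U^j_n=\sum_{m\sim n}\left\{-\kappa_jF(\theta^{j'}_{nm})U^j_m+2\kappa_{j'}U^j_n\,{\rm Re}\left[F'(\theta^j_{nm})U^{j'*}_nU^{j'}_m\right]\right\}-\left(\gamma_j\rho^j_n+\gamma_0\rho^{j'}_n\right)U^j_n . \tag{6}
$$

For $g=\alpha\cos\tau$ one has $F(\theta)=J_0(\alpha\theta)$, and the averaged system of [4] is recovered.

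Equation (6) conserves $H$ and the atom numbers $N_j=\sum_n\rho^j_n$. Its right-hand side is Lipschitz on bounded subsets of $\ell^2$, so solutions exist for all times. We measure the distance from a state $\Phi=(\Phi^1,\Phi^2)$ modulo the two global phases:

$$
D(U)=\min_{\beta_1,\beta_2}\Big(\sum_j\|U^j-e^{i\beta_j}\Phi^j\|_{\ell^2}^2\Big)^{1/2}. \tag{7}
$$

A stationary state is called *orbitally stable* if $D(U(t))\le C\,D(U(0))$ for all $t$ whenever $D(U(0))$ is small enough. No symmetry or conservation of atom numbers is imposed on the perturbation. Below, $c$ and $C$ are positive constants that may change from line to line.

## 3. Exact binary compactons and stability analysis

By a *profile* we mean a pair $\Phi^j_n=a^j_ne^{i\varphi^j_n}$ with $a^j_n>0$ on a finite connected set $S$, and $\Phi^j_n=0$ elsewhere. We write

$$
r^j_n=(a^j_n)^2,\qquad \vartheta^j_{nm}=r^j_m-r^j_n,\qquad w^j_n=\gamma_jr^j_n+\gamma_0r^{j'}_n .
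$$

A bond is *inner* if both its ends lie in $S$. The numbers $\vartheta^j_{nm}$ on oriented inner bonds are the *jumps*. The *edge densities* are the values $r^1_n,r^2_n$ at the sites of $S$ that have a neighbor outside $S$. On each oriented inner bond we define

$$
f^j_k(n,m)=F^{(k)}(\vartheta^{j'}_{nm})\,e^{i(\varphi^j_m-\varphi^j_n)},\qquad k=0,1,2 . \tag{8}
$$

We look for stationary compactons $U^j=\Phi^je^{-i\mu_jt}$. Outside $S$, Eq. (6) is satisfied if the zero tunneling condition holds:

$$
F(r)=0\quad\text{for every edge density } r. \tag{9}
$$

At a site $n\in S$ it reduces to

$$
\mu_j+w^j_n=\sum_{m\in S,\ m\sim n}\left[-\kappa_j\frac{a^j_m}{a^j_n}f^j_0(n,m)+2\kappa_{j'}a^{j'}_na^{j'}_m\,{\rm Re}\,f^{j'}_1(n,m)\right]. \tag{10}
$$

### 3.1. Generic waveforms

For a sinusoid $F$ is real. In general it is complex, and $F(r)=0$ imposes two real conditions on one real variable. This has the following consequence.

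**Theorem 1.** *There is a dense $G_\delta$ set of waveforms, in the uniform norm, for which Eq. (6) has no nonzero solution that remains in a fixed finite set of sites during a time interval.*

*Proof.* Suppose such a solution exists, with $U^j\not\equiv0$. Among the sites where $U^j$ does not vanish identically on the interval, choose a site $n$ with the largest first coordinate. Equation (6) at the next site in that direction reduces to $F(\theta)U^j_n=0$, with $\theta$ real. Hence $F$ has a real zero.

For each $R$, the waveforms with $F\ne0$ on $[-R,R]$ form an open set. It remains to show that waveforms without real zeros are dense. Given $g$ and a real $b$, introduce the new time $\tilde\tau=\int_0^\tau e^{b\Gamma}d\tau'/\langle e^{b\Gamma}\rangle$ and put $\Gamma_b(\tilde\tau)=\Gamma(\tau)$. Then $g_b=\Gamma_b'$ is a waveform, $g_b\to g$ uniformly as $b\to0$, and

$$
F_b(\theta)=\frac{F(\theta-ib)}{F(-ib)} . \tag{11}
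$$

Since $F$ has at most countably many complex zeros, $F_b$ has no real zero for all $b$ outside a countable set. ∎

For the sinusoid every $b\neq0$ removes all compactons, because the zeros of $J_0$ are real. The independence of the waveform suggested in [2, 4, 5] thus does not hold in general.

### 3.2. A stability criterion

We use the energy method [15]. Consider stationary compactons that satisfy (9) and (10) and depend on a large parameter $\Lambda$. The set $S$ and the $\kappa_j$ are fixed, while the profile, the waveform and the $\gamma$'s may vary with $\Lambda$. For a sign $s=\pm1$ and positive constants $c_0,C_0$ independent of $\Lambda$, we introduce four conditions:

- **(a)** $c_0\le a^j_n\le C_0$ on $S$, and $|\gamma_0|,|\gamma_1|,|\gamma_2|\le C_0\Lambda$.
- **(b)** On inner bonds the $f^j_k$ are real, with $sf^j_0\ge c_0$, $|f^j_1|\le C_0$ and $-sf^j_2\ge c_0\Lambda^2$.
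- **(c)** $|F'|\le C_0\Lambda^{1/2}$ at the edge densities.
- **(d)** $-s\mu_j-2d\kappa_j\ge c_0$ for $j=1,2$.

Split $H=H_{\rm in}+H_{\rm out}+H_\partial$ into the terms inside $S$, the terms outside $S$, and the bonds crossing its boundary. Define the conserved quantity

$$
W=s\Big(H-\sum_j\mu_jN_j\Big)+\Lambda^2\sum_j\big(N_j-N_j(\Phi)\big)^2 . \tag{12}
$$

Let $W_{\rm in}$ be the same expression with $H$ replaced by $H_{\rm in}$ and $N_j$ by the number of atoms in $S$. By (9) and (10), $\Phi$ is a critical point of both $W$ and $W_{\rm in}$.

Near $\Phi$ we use the coordinates

$$
U^j_n=\sqrt{r^j_n+x^j_n}\;e^{i(\varphi^j_n+y^j_n)}\quad(n\in S),\qquad U^j_n=z^j_n\quad(n\notin S).
$$

We denote by $\nabla x$, $\nabla y$ the differences along inner bonds.

**Lemma 1.** *Let $\Lambda$ exceed a threshold depending only on $S,d,\kappa_j,c_0,C_0$. Under (a) and (b), the quadratic part of $W_{\rm in}$ satisfies*

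$$
Q_{\rm in}\ge c_1\left(|\nabla y|^2+\Lambda^2|x|^2\right), \tag{13}
$$

*with $c_1>0$ independent of $\Lambda$. If (c) and (d) also hold, then for small $D$*

$$
c\,D^2\le W-W(\Phi)\le C\,D^2, \tag{14}
$$

*with constants that may depend on $\Lambda$, and the compacton is orbitally stable.*

*Proof.* On an inner bond put $\Delta x=x^{j'}_m-x^{j'}_n$ and $\Delta y=y^j_m-y^j_n$. Since the $f^j_k$ are real, the tunneling energy of species $j$ is, up to third-order terms,

$$
-2\kappa_j\sqrt{(r^j_n+x^j_n)(r^j_m+x^j_m)}\left[f^j_0\left(1-\tfrac12\Delta y^2\right)+f^j_1\Delta x+\tfrac12f^j_2\Delta x^2\right].
$$

Its quadratic part is

$$
\kappa_ja^j_na^j_m\left(f^j_0\,\Delta y^2-f^j_2\,\Delta x^2\right)+O(|x|^2).
$$

The remainder is uniform in $\Lambda$ by (a), (b) and $|f^j_0|\le1$. The on-site terms contribute $O(\Lambda|x|^2)$, and the atom numbers in $S$ are linear in $x$. Therefore

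$$
Q_{\rm in}\ge c|\nabla y|^2+c\Lambda^2|\nabla x|^2+\Lambda^2\sum_j\Big(\sum_{n\in S}x^j_n\Big)^2-C\Lambda|x|^2 .
$$

As $S$ is connected, the two middle terms together are at least $c\Lambda^2|x|^2$. This gives (13) for large $\Lambda$.

By (9), a bond with $n\in S$ and $m\notin S$ contributes to the quadratic part of $H$ the terms

$$
2\kappa_j\,x^{j'}_n\,{\rm Re}\left[F'(-r^{j'}_n)\,\Phi^{j*}_nz^j_m\right].
$$

By (c), their sum is bounded by $C\Lambda^{1/2}|x|\,\|z\|$. Outside $S$ the quadratic part of $W$ is at least $\sum_j(-s\mu_j-2d\kappa_j)\|z^j\|^2$, because $F(0)=1$ and each site has $2d$ neighbors. The full quadratic part of $W$ is thus bounded below by

$$
c_1|\nabla y|^2+c_1\Lambda^2|x|^2-C\Lambda^{1/2}|x|\,\|z\|+c_0\|z\|^2 .
$$

For large $\Lambda$ this is at least $c(|\nabla y|^2+|x|^2+\|z\|^2)$.

Now fix $\Lambda$. Since $W$ is invariant under the two phase rotations, we may assume $\sum_ny^j_n=0$. Then $|\nabla y|$ is equivalent to $|y|$, and $|x|+|y|+\|z\|$ is equivalent to $D$. Taylor's formula yields (14). Orbital stability follows from the conservation of $W$ and continuity in time. ∎

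### 3.3. Compactons of prescribed profile

We call a profile *nondegenerate* if it has two properties:

1. No jump is zero or equal to an edge density.
2. Two jumps $\vartheta^j_{nm}$ and $\vartheta^k_{n'm'}$ coincide only if $j=k$ and some lattice symmetry that leaves $\Phi^1$ and $\Phi^2$ unchanged maps $(n,m)$ to $(n',m')$.

For given $S$, both properties hold for all phases as soon as the densities avoid finitely many hyperplanes. Nondegenerate profiles therefore have full measure and approximate every profile. We denote by $\bar w_j$ the mean of $w^j_n$ over $S$.

**Theorem 2.** *Let $d\geq 1$, $\kappa_j>0$ and $\gamma_0,\gamma_1,\gamma_2$ be arbitrary. Let $\Phi$ be a nondegenerate profile, $K\ge2$ an integer and $\zeta>0$. For every sufficiently large $\Lambda$ there is a trigonometric polynomial waveform $g$, with $|g(\tau)-\Lambda\cos\tau|\le\zeta\Lambda$, for which the following hold.*

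*(i) $\Phi$ is an exact stationary compacton of Eq. (6). At all edge densities, $F$ vanishes together with its first $K$ derivatives.*

*(ii) The compacton is linearly stable. Every solution of the linearized equations is bounded, apart from an at most linear drift of the two global phases.*

*(iii) It is orbitally stable if*

$$
\bar w_j>2d\kappa_j\ \ (j=1,2)\qquad\text{or}\qquad \bar w_j<-2d\kappa_j\ \ (j=1,2). \tag{15}
$$

We first show that $F$ can be interpolated, and then choose the values to interpolate.

**Lemma 2.** *Let $\Theta=-\Theta$ be a finite set of nonzero real numbers, and fix $K$ and $\zeta>0$. There are $\eta_0,\Lambda_0>0$ with the following property. Let $\Lambda\ge\Lambda_0$, and let complex data $M_{\theta,k}$ ($\theta\in\Theta$, $0\le k\le K$) satisfy $M_{-\theta,k}=M_{\theta,k}^*$ and $|M_{\theta,k}|\le\eta_0$. Then some trigonometric polynomial waveform satisfies $|g-\Lambda\cos\tau|\le\zeta\Lambda$ and*

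$$
F^{(k)}(\theta)=(i\Lambda)^kM_{\theta,k}\qquad(\theta\in\Theta,\ 0\le k\le K).
$$

*Proof.* Let $\mathcal K$ be the compact convex set of data with the stated symmetry and $|M_{\theta,k}|\le2\eta_0$. We first construct an analytic waveform for each $M\in\mathcal K$.

Let $d\nu=dx/(\pi\sqrt{1-x^2})$ on $[-1,1]$, which is the distribution of $\sin\tau$. Complete the data by $M_{0,k}=\int x^kd\nu$. We seek

$$
h(x)=\sum_{\theta\in\Theta\cup\{0\}}q_\theta(x)\,e^{-i\Lambda\theta x}, \tag{16}
$$

with polynomials $q_\theta$ of degree at most $K$, such that

$$
\int x^ke^{i\Lambda\theta x}h(x)\,d\nu=M_{\theta,k},\qquad \theta\in\Theta\cup\{0\},\quad 0\le k\le K . \tag{17}
$$

This is a square linear system for the coefficients of the $q_\theta$. Each diagonal block is the Gram matrix of $1,x,\dots,x^K$, which is invertible and independent of $\Lambda$. The other entries have the form

$$
\int x^le^{i\Lambda(\theta-\theta')x}d\nu=i^{-l}J_0^{(l)}\big(\Lambda(\theta-\theta')\big)=O(\Lambda^{-1/2}).
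$$

For large $\Lambda$ the solution is therefore unique, with $q_0=1+O(\Lambda^{-1/2})$ and $q_\theta=O(\eta_0+\Lambda^{-1/2})$ for $\theta\ne0$. The function $h^*$ is also of the form (16) and solves (17), so $h$ is real. We choose $\eta_0$ and $\Lambda_0$ so that $|h-1|\le\zeta'=\min(1/2,\zeta/12)$ on $[-1,1]$.

Define $\psi(\tau)$ and the waveform by

$$
\tau=\int_0^{\psi}h(\sin\psi')\,d\psi',\qquad \Gamma=\Lambda\sin\psi,\qquad g_M=\frac{\Lambda\cos\psi}{h(\sin\psi)} . \tag{18}
$$

Since $\int h\,d\nu=1$, we have $\psi(\tau+2\pi)=\psi(\tau)+2\pi$, so $g_M$ is a waveform. Changing the integration variable from $\tau$ to $\psi$ in (5) gives

$$
F(\theta)=\int e^{i\Lambda\theta x}h(x)\,d\nu .
$$

Hence (17) is precisely the required interpolation. Moreover $|\psi-\tau|\le\pi\zeta'$ and $|1/h-1|\le2\zeta'$, so that $|g_M-\Lambda\cos\tau|\le\zeta\Lambda/2$.

It remains to reduce the number of harmonics to a finite one. Fix $\Lambda$, and let $M^\circ$ be the target data. The map $M\mapsto g_M$ is continuous on $\mathcal K$, so its image is compact. The Fejér means $g_{M,N}$ of order $N$ therefore converge to $g_M$ uniformly in $\tau$ and $M$. They also have zero mean.

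Let $T_N(M)$ be the data $(i\Lambda)^{-k}F^{(k)}(\theta)$, $\theta\in\Theta$, produced by $g_{M,N}$. The maps $T_N$ are continuous and converge uniformly to the identity on $\mathcal K$. For large $N$, the map $M\mapsto M^\circ+M-T_N(M)$ thus sends $\mathcal K$ into itself, and $|g_{M,N}-g_M|\le\zeta\Lambda/2$. Brouwer's theorem gives a fixed point $M$, for which $T_N(M)=M^\circ$. The required waveform is $g_{M,N}$. ∎

*Proof of Theorem 2.* Let $\Theta$ consist of the jumps, the edge densities and their negatives, and take $\eta_0$ from Lemma 2. Set $s=-1$ in the second case of (15), and $s=1$ otherwise. For $0<\eta\le\eta_0$ define

$$
\tilde w^j_n=w^j_n+s\eta\kappa_j\sum_{m\in S,\ m\sim n}\frac{a^j_m}{a^j_n},\qquad \mu_j=-\frac1{|S|}\sum_{n\in S}\tilde w^j_n .
$$

Let $p^j$ be the real solution with zero mean of the discrete Poisson equation

$$
\sum_{m\in S,\ m\sim n}(p^j_m-p^j_n)=\mu_j+\tilde w^j_n,\qquad n\in S. \tag{19}
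$$

It exists and is unique, because $S$ is connected and the right-hand side sums to zero. On inner bonds we prescribe

$$
f^j_0=s\eta,\qquad f^j_1(n,m)=\frac{p^{j'}_m-p^{j'}_n}{2\kappa_ja^j_na^j_m},\qquad f^j_2=-s\eta\Lambda^2 . \tag{20}
$$

With these values, Eq. (10) becomes Eq. (19).

According to (8), the values (20) correspond to the data

$$
M_{\theta,k}=(i\Lambda)^{-k}f^j_k(n,m)\,e^{-i(\varphi^j_m-\varphi^j_n)},\qquad\theta=\vartheta^{j'}_{nm},\quad k=0,1,2 .
$$

We set all other data to zero, including all those at the edge densities and their negatives.

This assignment is consistent. By property 1, no jump is $\pm$ an edge density. By property 2, equal jumps belong to bonds related by a symmetry of the profile, and such a symmetry preserves $p^j$ by uniqueness. Reversing a bond changes the signs of $\theta$, of $f_1$ and of the phase difference, which gives $M_{-\theta,k}=M^*_{\theta,k}$.

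Finally, $|M_{\theta,k}|\le\max(\eta,C/\Lambda)\le\eta_0$ for large $\Lambda$. Lemma 2 now supplies a waveform for which (9) and (10) hold. This proves (i).

Conditions (a), (b) and (c) hold by construction, with constants that depend on $\eta$ but not on $\Lambda$. Since $\mu_j=-\bar w_j+O(\eta)$, hypothesis (15) implies (d) if $\eta$ is chosen small. Lemma 1 then gives (iii).

For (ii), note that $F=F'=0$ at the edge densities, so the quadratic part of $H_\partial$ vanishes. In the frame rotating with the frequencies $\mu_j$, the linearized equations split into two independent systems. The outer one is a linear Schrödinger equation and conserves $\|z\|$. The inner one conserves its quadratic Hamiltonian and the sums $\sum_nx^j_n$, hence also $Q_{\rm in}$. By (13), which does not require (d), $x$ and $\nabla y$ remain bounded. Since $\dot y$ is linear in $x$ and $\nabla y$, the mean phases grow at most linearly. ∎

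Some restriction on the profile is unavoidable. Take three consecutive sites in $d=1$, with each density constant on them. All jumps vanish, so $|f^j_0|=1$ and $f^j_1=i\langle\Gamma\rangle f^j_0$. The imaginary part of (10) at the end sites forces $f^j_0=\pm1$, and thus ${\rm Re}\,f^j_1=0$. Comparing (10) at the first two sites then gives $f^j_0(2,3)=0$, a contradiction. No waveform makes this profile a compacton.

### 3.4. Compactons of every width under harmonic modulation

We now return to the setting of [4], with $d=1$ and $g=\alpha\cos\tau$, $\alpha>0$. Given positive zeros $\xi_1,\xi_2$ of $J_0$, put $e_j=(\gamma_j\xi_j+\gamma_0\xi_{j'})/\alpha$.

**Theorem 3.** *Fix $\alpha$, the $\kappa_j$, the $\gamma$'s, a width $L\ge2$, a sign $s$, and constants $C_*\ge1$, $c_*>0$. For all sufficiently large zeros with $C_*^{-1}\le\xi_2/\xi_1\le C_*$, there is a stationary compacton $\Phi^j_n=s^n\sqrt{r^j_n}$ on $\{1,\dots,L\}$ with $r^j_1=r^j_L=\xi_j/\alpha$ and*

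$$
r^j_n=\frac{\xi_j}{\alpha}+\frac{\kappa_j}{\kappa_{j'}}\frac{(n-1)(L-n)}{\alpha\,\xi_{j'}L}+O(\xi_1^{-2}),\qquad \mu_j=-e_j-2s\kappa_j\Big(1-\frac1L\Big)+O(\xi_1^{-1}). \tag{21}
$$

*It is orbitally stable if $se_j\ge2\kappa_j/L+c_*$ for $j=1,2$.*

*Proof.* Put $\Lambda=\xi_1$ and divide the fields by $\sqrt{\Lambda/\alpha}$. The equations keep their form, with $F(\theta)=J_0(\Lambda\theta)$ and with the $\gamma$'s multiplied by $\Lambda/\alpha$. In these units we seek

$$
r^j_n=\frac{\xi_j}{\Lambda}+\frac{X^j_n}{\Lambda^2},\qquad X^j_n=X^j_{L+1-n},\qquad X^j_1=0 .
$$

Condition (9) then holds exactly. For bounded $X$ we have $w^j_n=e_j+O(\Lambda^{-1})$, and

$$
f^j_0=s+O(\Lambda^{-2}),\qquad f^{j'}_1(n,m)=-s\Lambda J_1\Big(\frac{X^j_m-X^j_n}{\Lambda}\Big)=-\frac s2(X^j_m-X^j_n)+O(\Lambda^{-2}).
$$

With $\hat\mu_j=s(\mu_j+e_j)$, Eq. (10) becomes

$$
\hat\mu_j+\kappa_j\deg(n)+\kappa_{j'}\frac{\xi_{j'}}{\Lambda}\sum_{m\in S,\ m\sim n}(X^j_m-X^j_n)=O(\Lambda^{-1}), \tag{22}
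$$

where $\deg(n)$ is the number of neighbors of $n$ in $S$. The right-hand side is reflection symmetric, and it is $O(\Lambda^{-1})$ together with its first derivatives in $X$ on bounded sets.

For each $j$, the linear part of (22) maps the $\lceil L/2\rceil$ unknowns $(\hat\mu_j,X^j)$ to the reflection symmetric sequences, which form a space of the same dimension. This map is injective. Indeed, summing the homogeneous equation over $n$ gives $\hat\mu_j=0$, so $X^j$ is constant and hence zero. Its inverse is bounded uniformly in $\Lambda$.

With zero right-hand side, the solution of (22) is

$$
\hat\mu_j=-2\kappa_j\Big(1-\frac1L\Big),\qquad X^j_n=\frac{\kappa_j\Lambda}{\kappa_{j'}\xi_{j'}}\,\frac{(n-1)(L-n)}{L}.
$$

The contraction principle gives an exact solution within $O(\Lambda^{-1})$ of this one. Undoing the scaling yields (21).

Condition (a) holds in the rescaled units. Condition (b) follows from the expressions above and from $f^j_2=-s\Lambda^2/2+O(1)$. At the edges $|F'|=\Lambda|J_1(\xi_j)|=O(\Lambda^{1/2})$, which is (c). Finally,

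$$
-s\mu_j-2\kappa_j=se_j-2\kappa_j/L+O(\Lambda^{-1}),
$$

which gives (d). Lemma 1 completes the proof. ∎

If $\gamma_1,\gamma_2>0$ and $\gamma_0\ge0$, as in the examples of [4], the stability condition with $s=1$ holds for all large zeros. There are then infinitely many orbitally stable in-phase compactons of each width. This is consistent with the numerical observation in [5] that the instability regions of two-site compactons shrink at higher zeros of $J_0$.

## 4. Quasi-compactons and the original system under inter-species SNM

An imperfectly prepared compacton violates (9) and becomes a quasi-compacton in the sense of [4]. The high-order zeros in Theorem 2 limit the resulting leakage, even when (15) fails.

**Theorem 4.** *For every compacton of Theorem 2 there are $c,C,\delta_0>0$ such that each solution of (6) with $D(U(0))\le\delta\le\delta_0$ satisfies*

$$
D(U(t))\le C\delta,\qquad\|z(t)\|\le\|z(0)\|+C\delta^{K+1}|t|\qquad\text{for }|t|\le c\,\delta^{-K}. \tag{23}
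$$

*Proof.* Let $V=W_{\rm in}-W_{\rm in}(\Phi)+\|z\|^2$. By (13) and the last step in the proof of Lemma 1, $V$ is comparable to $D^2$ for small $D$. Its gradient is $O(D)$. Both $V$ and $\|z\|^2$ are conserved by the flow of $H_{\rm in}+H_{\rm out}$, so only $H_\partial$ can change them.

Each term of $H_\partial$ contains a factor $z^j_m$, and a factor $F$ evaluated within $O(D)$ of a zero of order at least $K+1$. The vector field of $H_\partial$ is therefore $O(D^{K+1})$. It follows that

$$
|\dot V|\le CV^{1+K/2},\qquad \Big|\frac{d}{dt}\|z\|^2\Big|\le C\|z\|D^{K+1}.
$$

The first inequality keeps $V\le C\delta^2$ for $|t|\le c\delta^{-K}$. The second then gives the bound on $z$. ∎

We next show that the stability persists in the original system (1). The proof combines (14) with the exponentially accurate averaging of Neishtadt [16], in the spirit of Bambusi's work on breathers [17].

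**Theorem 5.** *For each orbitally stable compacton obtained in Theorem 2(iii) or Theorem 3, there are $c,C,\delta_0,\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$ and $D(u(0))\le\delta\le\delta_0$, the solution of (1), written in the form (3), satisfies*

$$
D(U(t))\le C(\delta+\epsilon)\qquad\text{for }|t|\le e^{c/\epsilon}.
$$

*In particular, the number of atoms outside $S$ stays below $C(\delta+\epsilon)^2$ during this time.*

*Proof.* Regard the real and imaginary parts of the fields as independent complex variables, and let $B_R$ be the ball of radius $R$ in the resulting complex $\ell^2$ space. The function $\mathcal H(\tau)$ is analytic and bounded on every ball, uniformly in $\tau$. For such functions let $|f|_R$ be the supremum of $\|\nabla f\|$ over $B_R$ and $\tau$.

Consider a Hamiltonian $Z+P(t/\epsilon)$, with $Z$ autonomous, $\langle P\rangle=0$ and $|Z|_R+|P|_R\le A$. Let $\Psi^\lambda$ be the flow, at frozen $\tau$, of the periodic generator $\epsilon\int_0^\tau P\,d\tau'$. Its vector field is bounded by $\sigma=2\pi\epsilon|P|_R$.

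Take $l\ge48\pi A\epsilon$ with $2l<R$, so that $\sigma\le l/24$. For $0\le\lambda\le1$, the flow maps $B_{R-2l}$ into $B_{R-l}$ and moves points by at most $\sigma$. By the Cauchy estimate and Gronwall's inequality, its Jacobian differs from the identity by at most $e^{\sigma/l}-1\le2\sigma/l$. A second use of the Cauchy estimate gives

$$
|f\circ\Psi^\lambda-f|_{R-2l}\le\frac{3\sigma}{l}|f|_R . \tag{24}
$$

The time-dependent canonical map $\Psi^1$ transforms the Hamiltonian into

$$
(Z+P)\circ\Psi^1-\int_0^1P\circ\Psi^\lambda\,d\lambda=Z+\tilde P .
$$

Applying (24) to $Z$ and twice to $P$, we find

$$
|\tilde P|_{R-2l}\le\frac{12\pi A\epsilon}{l}|P|_R\le\frac14|P|_R .
$$

Replace $Z$ by $Z+\langle\tilde P\rangle$ and $P$ by $\tilde P-\langle\tilde P\rangle$. The norm of $P$ is at least halved, and the sum of the two norms is still at most $A$.

We start from $Z=H$, $P=\mathcal H-H$ and $R=\|\Phi\|+4$. One step with $l=1/2$ makes $P$ of order $\epsilon$. We then take $k=\lfloor(96\pi A\epsilon)^{-1}\rfloor$ steps with $l=48\pi A\epsilon$. On the ball of radius $\|\Phi\|+2$ we obtain

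$$
|Z-H|\le C\epsilon,\qquad|P|\le C\epsilon\,2^{-k}.
$$

The total change of variables $Y\mapsto U$ differs from the identity by $O(\epsilon)$ and equals the identity at $t=0$. All functions involved are real on real fields and invariant under the two phase rotations. Hence the $N_j$ are conserved, and $Y(t)$ stays in the ball.

The time derivative of $W+s(Z-H)$ along $Y(t)$ is $s\{Z,P\}$, which is $O(\epsilon2^{-k})$. Moreover, $Z-H$ differs from its value at $\Phi$ by at most $C\epsilon D$. As long as $D(Y)$ is small, (14) gives

$$
c\,D(Y(t))^2\le C\left[\delta^2+\epsilon\delta+\epsilon D(Y(t))+\epsilon\,2^{-k}|t|\right].
$$

By continuity, $D(Y(t))\le C(\delta+\epsilon)$ for $|t|\le\epsilon2^k$. The same bound holds for $U(t)$, and $\epsilon2^k\ge e^{c/\epsilon}$ for small $\epsilon$. ∎

## 5. Discussion and Conclusions

Let us first comment on the implementation. For a given profile one solves the two linear systems (19) and (17) and performs the quadrature (18). The result is a sinusoid traversed at a slightly nonuniform speed, which already has properties (i)–(iii) of Theorem 2. The fixed point argument serves only to truncate its Fourier series. No site-resolved drive is needed, so the same waveform holds the profile at any position in the lattice. Finitely many profiles with disjoint sets $\Theta$ can also be held by one waveform, by applying Lemma 2 to the union of these sets.

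The price is a large modulation amplitude, and this is partly unavoidable. Since ${\rm Re}\,F(r)>0$ when $r\max|\Gamma|<\pi/2$, an edge density $r$ requires $\max|\Gamma|\ge\pi/(2r)$. Our sufficient amplitude also grows as points of $\Theta$ approach each other, and we have not optimized it. The parameter $\epsilon$ is chosen after $\Lambda$, so the validity of the single-band model (1) will limit the profiles accessible in an experiment. We do not prove that condition (15) is necessary for stability at all times, nor do we address the delocalizing transition found numerically in [4].

In summary, shaping the modulation of the inter-species scattering length turns almost any finitely supported binary state, in any dimension, into an exact and linearly stable compacton of the averaged system. Under condition (15) the state is nonlinearly stable, and it survives in the original system for exponentially long times. Generic waveforms support no compactons, while the harmonic one supports stable compactons of every width in one dimension.
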